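\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\ba{\begin{eqnarray}}
\newcommand\ea{\end{eqnarray}}
\newcommand\R{\mathcal{R}}
\newcommand\hd{\hat\delta}

\title{Full linear stability and Newtonian potential of Palatini $f(\mathcal{R})$-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all linear perturbations of flat thick branes in Palatini $f(\R)$ gravity, for arbitrary $f$ with $f_\R>0$ and an arbitrary scalar potential. One algebraic inequality decides whether the scalar sector is hyperbolic. When it holds, we prove that the number of tachyons equals the number of extrema of the background scalar field. Apart from a degenerate borderline, this gives a necessary and sufficient condition for stability. For stable symmetric branes we derive the exact linearized potential between two masses, including scalar exchange. A sum rule gives the four-dimensional Newton constant. At short distance the potential behaves as $1/r^4$ whenever $f_{\R\R}\neq0$ on the brane. The leading long-distance correction is found in closed form, and on some of the known exact solutions it comes mostly from the scalar modes.
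\end{abstract}

\maketitle

\section{Introduction}

General relativity has been tested over a limited range of distances, and the problems of the dark sector have motivated many extensions of it. In Palatini $f(\R)$ gravity the connection is varied independently of the metric. The resulting theory has no new propagating field, and it can be rewritten as general relativity with modified matter couplings~\cite{Olmo,Afonso}.

Extra dimensions offer another way to modify gravity. A warped fifth dimension can trap the graviton on a thin brane~\cite{RS} or on a smooth domain wall~\cite{Gremm,Csaki}. Such a model is viable only if the wall is stable and the force between masses on it is Newtonian at large distance.

Thick branes in Palatini $f(\R)$ gravity were constructed in Refs.~\cite{Bazeia1,GGYL}. Gu, Guo, Yu and Liu~\cite{GGYL} showed that tensor modes are stable for $f_\R>0$. They also found a family of exact solutions, labeled by a number $n$, and estimated the correction to Newton's law from the graviton Kaluza--Klein (KK) modes. Tensor stability was extended to more general metric-affine theories in Ref.~\cite{Bazeia2}. Gu, Liu and Zhong~\cite{GLZ} studied the scalar modes and found that, within that family, only $n>1$ is viable. For general $f$ they gave sufficient conditions for stability, but left the general problem open.

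Related results are known in Einstein gravity. Zhong and Liu~\cite{ZL} factorized the scalar equation for a noncanonical field. Their factors are singular where the warp factor or the scalar has an extremum, and we will see that extrema of the scalar change the conclusion. For a canonical field on a compact interval with thin branes, Lesgourgues and Sorbo~\cite{LS} proved that such an extremum produces at least one tachyon. Node counting has also been applied to branes with several scalars~\cite{CGL}.

In this paper we settle the stability problem for general $f$, apart from a degenerate borderline, and count the tachyons exactly. To our knowledge, this count is new for smooth branes even in general relativity. We then compute the full Newtonian potential, which differs from the tensor estimate at both short and long distances. Section~\ref{secModel} describes the model and its solutions. Section~\ref{secFluct} treats stability, localization and the potential. Section~\ref{secEnd} contains the conclusions.

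\section{The model}\label{secModel}

We set $\kappa_5=1$ and take
\be
S=\int d^5x\sqrt{-g}\Big[\frac12f(\R)-\frac12g^{MN}\partial_M\phi\,\partial_N\phi-V(\phi)\Big],
\ee
where $\R=g^{MN}\R_{MN}(\Gamma)$, the functions $f$ and $V$ are smooth, and $F\equiv f_\R>0$. The connection equation makes $\Gamma$ the Levi-Civita connection of $q_{MN}=F^{2/3}g_{MN}$. The metric equation is $F\R_{MN}-\frac12fg_{MN}=T_{MN}$. As in Ref.~\cite{Afonso}, we write everything in terms of $q_{MN}$. Let
\be
X=\frac12q^{MN}\partial_M\phi\,\partial_N\phi,\qquad
K=\frac XF+F^{-5/3}\Big[V+\frac12(F\R-f)\Big].
\ee
The field equations are then equivalent to
\ba
G_{MN}(q)&=&F^{-1}\partial_M\phi\,\partial_N\phi-Kq_{MN},\label{Ein}\\
0&=&F\R-\tfrac52f+3F^{2/3}X+5V,\label{tr}\\
\nabla^M(F^{-1}\partial_M\phi)&=&F^{-5/3}V_\phi,\label{KG}
\ea
with $\nabla$ the covariant derivative of $q_{MN}$. At fixed $X$ and $\phi$, the derivative $\partial K/\partial\R$ is $-\frac13f_{\R\R}F^{-8/3}$ times the right side of Eq.~(\ref{tr}). Around any solution, therefore,
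\be
dK=F^{-1}dX+F^{-5/3}V_\phi\,d\phi.\label{dK}
\ee
It follows that Eq.~(\ref{KG}) is implied by the Bianchi identity wherever $d\phi\ne0$.

\subsection{Brane backgrounds}

We take $ds^2=a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ and $\phi=\phi(y)$. Then
\be
ds_q^2=u^2\eta_{\mu\nu}dx^\mu dx^\nu+d\ell^2,\qquad u=aF^{1/3},\qquad d\ell=F^{1/3}dy.
\ee
A prime denotes $d/dy$ and a dot denotes $d/d\ell$. With $H=\dot u/u$, Eq.~(\ref{Ein}) gives
\be
\epsilon\equiv-\dot H=\frac{\dot\phi^2}{3F},\qquad 6H^2=E\equiv\frac{2X}F-K.\label{bg}
\ee

By a \emph{brane} we mean a smooth solution on an open interval, finite or infinite, such that $u\to0$ at both ends and $\phi'$ has a finite number $N$ of zeros. No reflection symmetry is assumed for now. The zeros of $\phi'$ are simple. Indeed, if $\phi'=\phi''=0$ at a point, uniqueness for the equation $\phi''+4(a'/a)\phi'=V_\phi$ would make $\phi$ constant.

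The following background functions will control the scalar modes:
\be
D_j=3F^2-2f_{\R\R}\big(F\R+j\phi'^2\big)\quad(j=1,4),\qquad
c^2=\frac{D_4}{D_1}=1-\frac{6f_{\R\R}\phi'^2}{D_1}.\label{Dj}
\ee

\subsection{Solutions of the quadratic model}\label{secSol}

For $f=\R+\alpha\R^2$ one has $D_j=F(F+2)-4j\alpha\phi'^2$. The solutions of Ref.~\cite{GGYL} with $\alpha>0$ and $n>1$ or $n<-2/3$ are
\be
a=\text{sech}^{\frac{2}{3(n-1)}}(ky),\quad
F=\frac{6n-1}{3n+2}\,\text{sech}^2(ky),\quad
16\alpha\phi'^2=\frac{3(n-1)}{3n+2}F\big[2+\text{sech}^2(ky)\big],\label{family}
\ee
where $k^2=9(n-1)^2/[32n(3n+2)\alpha]$. They are branes with $N=0$, and
\be
c^2=\frac{4\,[5\cosh(2ky)+3n+7]}{(9n+11)\cosh(2ky)+30n+10},\label{cfam}
\ee
in agreement with Eq.~(38) of Ref.~\cite{GLZ}.

More solutions follow by prescribing any $u(\ell)$ with $\epsilon>0$ that vanishes at both ends. Since $\R=F^{2/3}(8\epsilon-20H^2)$, the relation $F=1+2\alpha\R$ becomes
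\be
\chi-\chi^{-2}=2\alpha(8\epsilon-20H^2),\qquad \chi=F^{1/3}.\label{recon}
\ee
The left side increases from $-\infty$ to $\infty$ on $\chi>0$, so there is a unique smooth positive root. We then obtain $\phi$ from $\dot\phi^2=3F\epsilon$ and $V$ from Eq.~(\ref{tr}). This solves both the traceless part and the trace of Eq.~(\ref{Ein}). Moreover $D_j=F^{5/3}(\chi+2\chi^{-2}-12j\alpha\epsilon)$ and $\chi+2\chi^{-2}>2$. Hence
\be
24\alpha\epsilon\le1\quad\Longrightarrow\quad D_1>0,\ \ D_4>0.\label{small}
\ee

The same construction gives a brane with $N=1$. For $18\alpha k^2\le1$, take
\be
H=-k\tanh^3(k\ell),\qquad \dot\phi=3k\sqrt F\,\tanh(k\ell)\,\text{sech}(k\ell).\label{lump}
\ee
Both $\phi$ and $V$ are even in $\ell$ and $\ddot\phi(0)\neq0$, so $V$ is a smooth single-valued function of $\phi$. This brane is regular, is asymptotically $AdS_5$, and satisfies (\ref{small}).

\section{Gravitational fluctuations}\label{secFluct}

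\subsection{Perturbation equations}

Tensor and vector modes leave $X$, $\phi$ and $\R$ unchanged. They therefore obey the equations of general relativity with warp factor $u$. The gauge-invariant vector mode satisfies $\Box v_\mu=0$, where $\Box=\eta^{\mu\nu}\partial_\mu\partial_\nu$, so it contains no tachyon~\cite{ZL}. A tensor mode with $\Box h_{\mu\nu}=m^2h_{\mu\nu}$ satisfies
\be
-\partial_\ell(u^4\dot h_{\mu\nu})=m^2u^2h_{\mu\nu}.\label{tens}
\ee
We impose zero flux at the ends whenever a boundary condition is needed. The spectrum is then nonnegative, as found in Ref.~\cite{GGYL}.

For the scalar modes we use the longitudinal gauge,
\be
ds_q^2=u^2(1+2\Psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1+2\Phi)d\ell^2 .
\ee
Where $\dot\phi\ne0$, let $\xi=\delta\phi/\dot\phi$, and write $\hd A=\delta A-\xi\dot A$ for any scalar $A$. The $\partial_\mu\partial_\nu$ part, the $\mu\ell$ component and the $\ell\ell$ component of Eq.~(\ref{Ein}) give
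\be
\Phi+2\Psi=0,\qquad \dot\Psi-H\Phi=-\epsilon\xi,\qquad
\frac{3\Box\Psi}{u^2}+12H(\dot\Psi-H\Phi)=\delta E.\label{lin}
\ee
The remaining equations follow from the Bianchi identity. Since $\dot E=-12H\epsilon$, the third equation reduces to $3\Box\Psi/u^2=\hd E$.

We have $\hd\phi=0$ and $\hd X=\dot\phi^2(\dot\xi-\Phi)$. Equations (\ref{tr}) and (\ref{dK}) give
\be
D_1\hd\R=6F^{5/3}\hd X,\qquad \hd E=\frac{\hd X}F-\frac{2Xf_{\R\R}}{F^2}\hd\R.\label{dR}
\ee
Using $\phi'^2=2F^{2/3}X$, we find $D_1\hd E=D_4\hd X/F$, that is,
\be
D_1\Box\Psi=D_4\,u^2\epsilon\,(\dot\xi-\Phi).
\ee
As in cosmology~\cite{GM}, these equations form a first-order system. Define
\be
Y=u^2\Psi,\qquad P=-\xi,\qquad p=\frac1{u^2\epsilon},\qquad w=\frac1{u^4c^2\epsilon}.
\ee
For a mode with $\Box Y=\lambda Y$, so that $\lambda=m^2$, we obtain
\be
\dot Y=\frac Pp,\qquad \dot P=\Big(\frac2{u^2}-\lambda w\Big)Y.\label{sys}
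\ee
A mode is normalizable if
\be
\|Y\|^2\equiv\int\Big(\frac{|P|^2}p+\frac{2|Y|^2}{u^2}\Big)d\ell
=\frac13\int u^2\Big(\frac{|\delta\phi|^2}F+6|\Psi|^2\Big)d\ell<\infty .\label{norm}
\ee
We denote the corresponding inner product by $\langle\cdot,\cdot\rangle$.

In position space, the principal part of (\ref{sys}) is $\Box Y+u^2c^2\ddot Y$. Suppose $D_1D_4<0$ at some point. There $\phi'\ne0$, because $D_1=D_4$ at zeros of $\phi'$. Waves along $\ell$ then have imaginary characteristic frequencies. A well-posed Cauchy problem requires real ones (the Lax--Mizohata theorem~\cite{Mizohata}), so such a brane has a gradient instability. From now on we assume $D_1D_4>0$ everywhere.

\subsection{Stability under scalar perturbations}

The system (\ref{sys}) is regular at $H=0$, but singular at the zeros $\ell_1,\dots,\ell_N$ of $\dot\phi$. Sturm's oscillation theorem therefore does not apply directly. We first examine the ends and the points $\ell_j$, and then count the modes.

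\paragraph{The ends.}
Consider the right end; the left end is analogous. Near it $H<0$ and $\epsilon>0$. For $\lambda=0$, the system has the solution
\be
(Y,P)=(-H,\,u^{-2}).\label{transl}
\ee
Its norm density equals $\partial_\ell(YP)$, and $YP\to\infty$, so its norm is infinite. We need two facts.

(A) \emph{For any complex $\lambda$, a solution of finite norm has $\liminf|YP|=0$ at the end.}

Suppose instead that $|YP|$ is bounded below near the end. Put $d\theta=d\ell/p$. Then $dY/d\theta=P$ is square integrable in $\theta$, and hence so is $1/Y$. If $\theta$ is unbounded, then $|Y|^2=O(\theta)$, which is a contradiction. If $\theta\to\theta_+<\infty$, then $Y$ has a limit. A zero limit gives $|Y|^2=O(\theta_+-\theta)$, again a contradiction. A nonzero limit makes $u^{-2}$ integrable in $\ell$, as $1/p$ already is. All solutions with $\lambda=0$ would then be bounded, which contradicts (\ref{transl}).

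(B) \emph{For $\lambda<0$, the solutions of finite norm near the end form a one-dimensional space. For them $Y\to0$, $P$ is bounded, and $wY^2$ is integrable.}

Both coefficients in (\ref{sys}) are now positive. A solution $(Y_+,P_+)$ with positive initial data therefore increases and dominates a positive multiple of (\ref{transl}). Thus it has infinite norm and $P_+\to\infty$. A second solution is $Y=Y_+\int_\ell^{\rm end}d\ell/(pY_+^2)$. Since $1/p=\dot Y_+/P_+$, it obeys
\be
0<Y\le 1/P_+,\qquad -1/Y_+\le P\le0 .
\ee
Hence $YP\to0$. The integrability claims follow from
\be
\partial_\ell(YP)=P^2/p+(2u^{-2}-\lambda w)Y^2.\label{YP}
\ee

\paragraph{The extrema of $\phi$.}
Let $x=\ell-\ell_j$. At $x=0$ we have $\dot\phi=\dot X=0$, so the derivative of Eq.~(\ref{tr}) gives $\dot\R=\dot F=0$. The background form of Eq.~(\ref{KG}) is $\ddot\phi+(4H-\dot F/F)\dot\phi=F^{-2/3}V_\phi$. Its derivative gives $\partial_\ell^3\phi+4H\ddot\phi=0$ at $x=0$, which means $u^2\dot\phi\propto x[1+O(x^2)]$. Also $c^2=1+O(x^2)$. Therefore
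\be
w=\frac{3F}{c^2(u^2\dot\phi)^2}=\frac{w_j}{x^2}+\text{smooth},\qquad w_j>0,
\ee
with no $1/x$ term. We can thus choose a real function $\Omega$ with $\dot\Omega=w$ such that $\Omega+w_j/x$ is smooth across each $\ell_j$.

Following the quasi-derivative method for singular Sturm--Liouville problems~\cite{SS}, we set $Z=P+\lambda\Omega Y$. Then
\be
\dot Y=\frac{Z-\lambda\Omega Y}p,\qquad
\dot Z=\frac{2Y}{u^2}+\frac{\lambda\Omega}p\,(Z-\lambda\Omega Y).\label{reg}
\ee
Because $1/p=O(x^2)$, all coefficients are smooth on the whole interval. A solution of (\ref{reg}) gives smooth $\Psi$ and smooth $\delta\phi=-\dot\phi(Z-\lambda\Omega Y)$. Conversely, for a smooth mode, $xZ$ is smooth and $Z$ is bounded on each side by (\ref{reg}), so $Z$ is smooth. The scalar modes are therefore exactly the global solutions of (\ref{reg}). Note that $Y=Y(\ell_j)+O(x^2)$ and $P=O(1/x)$.

\paragraph{Reality of the masses.}
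Integrating $\partial_\ell(\bar YZ)$ between two points near the ends gives
\be
\int\Big(\frac{|P|^2}p+\frac{2|Y|^2}{u^2}\Big)d\ell-\big[\bar YP\big]
=\lambda\Big\{\big[\Omega|Y|^2\big]-\int\Omega\,\partial_\ell|Y|^2\,d\ell\Big\}.
\ee
For a normalizable mode, (A) lets us send the two points to the ends so that the left side tends to $\|Y\|^2>0$. The expression in braces is real, so $\lambda$ is real and nonzero. If $N=0$, that expression is $\int w|Y|^2d\ell$, and so $\lambda>0$.

\paragraph{Counting the tachyons.}
Let $N\ge1$, $\lambda<0$ and $v\in\mathbb R^N$. On each of the $N+1$ intervals cut out by the $\ell_j$, we solve (\ref{reg}) with $Y(\ell_j)=v_j$ and finite norm. For $v=0$, integrating (\ref{YP}) gives $Y=0$. By linearity and (B), the solution $Y_v^\lambda$ therefore exists and is unique. Define an $N\times N$ matrix, as a function of $s=1/\lambda\in(-\infty,0)$, by
\be
\big(\mathsf M(s)v\big)_j=s\,\big[Z(\ell_j-0)-Z(\ell_j+0)\big].
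\ee
The tachyons with $m^2=1/s$ correspond exactly to the kernel of $\mathsf M(s)$.

Take two such solutions, $Y=Y_v^\lambda$ and $\tilde Y=Y_{\tilde v}^{\tilde\lambda}$. The terms with $\Omega$ cancel in
\be
\lambda Y\tilde Z-\tilde\lambda\tilde YZ=\lambda Y\tilde P-\tilde\lambda\tilde YP .
\ee
By (\ref{sys}), the derivative of this expression is $(\lambda-\tilde\lambda)(P\tilde P/p+2Y\tilde Y/u^2)$. By (B), the expression vanishes at the ends. We integrate over all the intervals and divide by $\lambda\tilde\lambda$ to get
\be
v\cdot\mathsf M(\tilde s)\tilde v-\tilde v\cdot\mathsf M(s)v=(\tilde s-s)\,\langle Y,\tilde Y\rangle.\label{key}
\ee
Setting $\tilde s=s$ shows that $\mathsf M$ is symmetric.

Next let $\tilde v=v$ and $W=Y-\tilde Y$, which is $O(x^2)$ at each $\ell_j$. Integration by parts gives $\langle Y,W\rangle=\lambda\int wYWd\ell$, and similarly for $\tilde Y$. Hence
\be
\|W\|^2=\lambda\int wW^2d\ell+\Big(\frac\lambda{\tilde\lambda}-1\Big)\langle\tilde Y,W\rangle
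\le\Big|\frac\lambda{\tilde\lambda}-1\Big|\,\|\tilde Y\|\,\|W\|.
\ee
So $Y_v^\lambda$ is continuous in $\lambda$ in the norm (\ref{norm}), and Eq.~(\ref{key}) yields
\be
v\cdot\frac{d\mathsf M}{ds}v=\|Y_v^\lambda\|^2 .\label{mono}
\ee

It remains to bound this norm from below. We write $C$ for positive constants independent of $\lambda$ and $v$. On $0<x<4d$, with $d$ small, both $p$ and $w$ are comparable to $x^{-2}$. The Cauchy--Schwarz inequality gives
\be
|Y-v_j|\le Cd^{3/2}\|Y\|\qquad(0<x<4d).\label{CS}
\ee
For fixed $d$, this and $\int_0^{4d}Y^2dx\le C\|Y\|^2$ imply $|v_j|\le C\|Y\|$.

For large $|\lambda|$, take $d=|\lambda|^{-1/2}$. We claim that $|v_j|\le Cd^{3/2}\|Y\|$. This is immediate if the right side of (\ref{CS}) is at least $|v_j|/2$. Otherwise $Y$ keeps one sign and $|Y|\ge|v_j|/2$ on the interval. By (\ref{norm}), there are points $x_1\in[d,2d]$ and $x_2\in[3d,4d]$ at which $|P|\le Cd^{-3/2}\|Y\|$. On the other hand, (\ref{sys}) gives
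\be
|P(x_2)-P(x_1)|\ge|\lambda|\int_{2d}^{3d}w|Y|\,dx\ge C^{-1}d^{-3}|v_j|,
\ee
and the claim follows. Combining the two bounds with (\ref{mono}), we have
\be
\frac{d\mathsf M}{ds}\ge C^{-1}\big(1+|s|^{-3/2}\big)\mathbf 1 .
\ee

The right side is not integrable at either end of $(-\infty,0)$. Each of the $N$ ordered eigenvalues of $\mathsf M$ therefore increases strictly from $-\infty$ to $+\infty$, and vanishes exactly once. By (B) the kernel is at most one-dimensional, so these $N$ zeros are distinct. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Consider a brane with arbitrary $f$ and $V$. If $D_1D_4<0$ somewhere, the scalar perturbation equation is ill posed. If $D_1D_4>0$ everywhere, there is no normalizable scalar mode with zero or nonreal $m^2$, and there are exactly $N$ with $m^2<0$, all nondegenerate. Thus, leaving aside the borderline where $D_1D_4$ is nonnegative but has a zero, the brane is linearly stable if and only if}
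\be
D_1D_4>0\quad\text{and}\quad\phi'\neq0\qquad\text{for all }y.\label{crit}
\ee

\medskip
Under (\ref{crit}), the scalar equation also has the positive conserved energy
\be
\int\Big\{w\big[(\partial_tY)^2+(\partial_iY)^2\big]+p\dot Y^2+\frac{2Y^2}{u^2}\Big\}d^3x\,d\ell .
\ee

We can now classify the solutions of section~\ref{secSol}. The family (\ref{family}) is stable for $n>1$. For $-4<n<-2/3$, Eq.~(\ref{cfam}) is negative at $y=0$, and for $n\le-4$ it is negative at large $|y|$. This confirms Ref.~\cite{GLZ}. Every solution of (\ref{recon}) with $\epsilon>0$ and $24\alpha\epsilon\le1$ is stable. The brane (\ref{lump}) has $f_\R>0$ and $c^2>0$, yet it has exactly one tachyon.

\subsection{Localization of gravity and the Newtonian potential}

By (\ref{bg}), $\ln u$ is concave, and it tends to $-\infty$ at both ends. Hence
\be
I=\int u^2d\ell=\int a^2F\,dy<\infty .
\ee
The constant solution of (\ref{tens}), which is the massless graviton, is therefore localized on every brane.

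To find the force between masses, we take a stable brane with $a$, $\R$ and $\phi'$ even in $y$. Dividing $f$ and $\kappa_5^2$ by the constant $F(y=0)$ leaves the action unchanged. We do this before setting $\kappa_5=1$, and rescale $x^\mu$, so that $a=F=u=1$ at $y=\ell=0$. A subscript $0$ denotes a value at this point.

We add a conserved source $\tau_{\mu\nu}(x)\delta(y)$, minimally coupled to $g_{MN}$, and decompose it as
\be
\tau_{\mu\nu}=\tau^{TT}_{\mu\nu}+\frac13\Big(\eta_{\mu\nu}-\frac{\partial_\mu\partial_\nu}{\Box}\Big)\tau .
\ee
The source enters Eq.~(\ref{Ein}), and $\tau\delta(\ell)$ replaces the zero in Eq.~(\ref{tr}). The first equations of (\ref{lin}) and (\ref{dR}) become
\be
\Phi+2\Psi=\frac{1}{3\Box}\tau\,\delta(\ell),\qquad D_1\hd\R=6F^{5/3}\hd X-2\tau\,\delta(\ell).\label{src}
\ee
The delta function in $\Phi$ is the analog of brane bending~\cite{GT}. For a static source, $\Box=-Q^2$ in momentum space. Repeating the steps that led to (\ref{sys}), we find $\dot Y=P/p$ and
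\be
\dot P=\Big(\frac2{u^2}+Q^2w\Big)Y+\frac\tau3\Big(\frac1{Q^2}+b\Big)\delta(\ell),\qquad
b=\frac{6f_{\R\R}}{D_4}\Big|_0=\frac{1-c_0^2}{c_0^2\,\phi_0'^2}.
\ee

Let $G_T(Q)$ and $G_S(Q)$ be the Green functions of $-\partial_\ell u^4\partial_\ell+Q^2u^2$ and $-\partial_\ell p\,\partial_\ell+2u^{-2}+Q^2w$, with both points at $\ell=0$. For the second operator, finite norm selects the Friedrichs extension. The spectral theorem gives
\be
G_{T,S}(Q)=\int_{m\ge0}\frac{d\sigma_{T,S}(m)}{m^2+Q^2}
\ee
with positive measures, and $\sigma_T$ has weight $1/I$ at $m=0$. On the brane,
\be
h_{\mu\nu}=2G_T\tau^{TT}_{\mu\nu},\qquad \Psi=-\frac{\tau}{3Q^2}(1+bQ^2)G_S .
\ee

Matter feels $g_{\mu\nu}=F^{-2/3}q_{\mu\nu}$. Since $\dot F_0=0$, Eq.~(\ref{src}) gives $\delta F=-3bQ^2\Psi$ on the brane, up to a term supported on the source. Thus $\delta g_{\mu\nu}=h_{\mu\nu}+2(1+bQ^2)\Psi\eta_{\mu\nu}$. For a point mass $M_1$ we have $\tau=-M_1$ and $\tau_{00}^{TT}=\frac23M_1$. The energy $U=-\frac12M_2\delta g_{00}$ of a second mass is then
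\be
U(Q)=-M_1M_2\Big[\frac23G_T-\frac{(1+bQ^2)^2}{3Q^2}G_S\Big].\label{UQ}
\ee

Next we evaluate $G_S$ as $Q\to0$. For $\ell>0$, let $J=\int_\ell^{\rm end}u^2d\ell$. Then
\be
Y_*=u^2+2HJ,\qquad P_*=-2J/u^2\label{Ystar}
\ee
solves (\ref{sys}) with $\lambda=0$. Concavity gives $J\le u^2/(2|H|)$, so $0\le Y_*\le u^2$. We extend $Y_*$ as an even function. Since $P_*(0^+)=-I$, integration by parts gives $\|Y_*\|^2=2I$, and $\langle Y_*,Y\rangle=2IY(0)$ for any compactly supported $Y$.

Now $1/G_S(Q)$ is the infimum of $\|Y\|^2+Q^2\int wY^2d\ell$ over compactly supported $Y$ with $Y(0)=1$. By the Cauchy--Schwarz inequality it is at least $2I$. The trial functions $\max(Y_*-d,0)/(1-d)$, with $d$ small, show that it tends to $2I$ as $Q\to0$. We obtain the sum rule
\be
\int\frac{d\sigma_S}{m^2}=\frac1{2I}.\label{sum}
\ee
This is the smooth counterpart of the mechanism that restores Einstein gravity on stabilized thin branes~\cite{TM}.

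Define $d\mu=I\,d\sigma_T$ for $m>0$, and $d\nu=2I\,d\sigma_S/m^2$. By (\ref{sum}), $\nu$ is a probability measure. In Eq.~(\ref{UQ}) we use
\be
\frac{(1+bQ^2)^2}{Q^2(Q^2+m^2)}=b^2+\frac1{m^2Q^2}-\frac{(1-bm^2)^2}{m^2(Q^2+m^2)}.
\ee
The left side is at most $(1+bQ^2)^2/(m^2Q^2)$. By (\ref{sum}), we may therefore take the distributional Fourier transform under the integral over $m$. The term $b^2$ is a contact term. For $r>0$ the result is
\ba
U(r)&=&-\frac{G_NM_1M_2}{r}\,[1+\Delta(r)],\qquad G_N=\frac1{8\pi I},\label{U}\\
\Delta(r)&=&\frac43\int e^{-mr}d\mu+\frac13\int(1-bm^2)^2e^{-mr}d\nu.\label{Delta}
\ea
Thus the correction is attractive at every distance and vanishes as $r\to\infty$.

\subsection{Corrections at short and long distances}

We pass to Schr\"odinger form. For tensor modes, $dz=d\ell/u=dy/a$, and the potential is $B_{zz}/B$ with $B=u^{3/2}$. For scalar modes, $d\zeta=dz/c$ and $\psi=Y/\sqrt{u^3c\,\epsilon}$. The potential is $\partial_\zeta^2\psi_*/\psi_*$, where $\psi_*$ corresponds to $Y_*$. Only even modes contribute at the origin.

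\paragraph{Short distances.}
For a half-line Schr\"odinger operator with a regular Neumann endpoint, the spectral function grows as $2m/\pi$~\cite{Levitan}. In our normalization,
\be
\sigma_T([0,m])\sim\frac m\pi,\qquad \sigma_S([0,m])\sim\frac{c_0\epsilon_0m}\pi\qquad(m\to\infty).
\ee
As $r\to0$, the tensor part of $\Delta$ is therefore asymptotic to $4I/(3\pi r)$. For $b\ne0$ the scalar part is asymptotic to $4Ib^2c_0\epsilon_0/(3\pi r^3)$, while for $b=0$ it is at most $1/3$. Using $3\epsilon_0=\phi_0'^2$, we get
\be
U(r)\sim-\frac{(1-c_0^2)^2}{18\pi^2c_0^3\,\phi_0'^2}\,\frac{M_1M_2}{r^4}\qquad(r\to0,\ \ f_{\R\R}|_0\ne0).\label{short}
\ee
For $f_{\R\R}|_0=0$ we recover the five-dimensional law $U\sim-M_1M_2/(6\pi^2r^2)$.

Equation (\ref{short}) can be checked in flat space. Through $\delta F$, each mass couples to $\partial_y\delta\phi$ with strength $M_i(1-c_0^2)/(3\phi_0')$, so it acts as a dipole. The static propagator of $\delta\phi$ is $\{4\pi^2c_0[r^2+(y_1-y_2)^2/c_0^2]\}^{-1}$. Applying $-\partial_{y_1}\partial_{y_2}$ at $y_1=y_2$ and multiplying by the two strengths reproduces (\ref{short}).

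\paragraph{Long distances.}
We say that a function has a \emph{power tail} if it equals a nonzero constant times a power of $z$ times $1+O(z^{-\delta})$, for some $\delta>0$, and the error keeps this order under repeated application of $z\,d/dz$. Assume that $z$ has infinite range and that $u$, $c$ and $\epsilon$ have power tails, with
\be
u\sim(L/z)^n,\qquad c\to c_\infty\in(0,\infty).\label{tail}
\ee
Positivity of $\epsilon$ requires $n\ge1$. Both potentials then have the form $l(l+1)/\zeta^2+O(\zeta^{-2-\delta})$ for some $\delta>0$, where $\zeta$ stands for $z$ in the tensor case. The values of $l>0$ are found below.

Let $e_m\sim e^{im\zeta}$ be the Jost solution of such a potential, and let $e_0\sim\zeta^{-l}$ be the decaying zero-energy solution. We use two standard facts; see, e.g., Ref.~\cite{KTT} for the estimates. First, $m^le_m$ is bounded uniformly in $\zeta\ge0$ and $0<m\le1$, and up to a constant phase
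\be
m^le_m\to C_l\,e_0\quad(m\to0),\qquad C_l=\frac{2^l\,\Gamma(l+\frac12)}{\sqrt\pi},\label{Jost}
\ee
locally uniformly together with the first derivative. This follows by iterating the Volterra equation around the Riccati--Hankel function. With the weight $(m+1/\zeta)^l$, its kernel at large $\zeta$ is $O(\zeta^{-1-\delta})$ uniformly in $m$. Second, the Green function at the origin is $-e_m(0)/[2\partial_\zeta e_m(0)]$. For $m>0$ the spectral measure therefore has density $m^2/(\pi|\partial_\zeta e_m(0)|^2)$.

For tensor modes, $l=3n/2$ and $e_0=B/L^{3n/2}$. The Wronskian of $B$ and $e_m$ gives $\partial_ze_m(0)=m^2\int_0^\infty Be_m\,dz$. The function $B$ is integrable and $\int_0^\infty B^2dz=I/2$. Dominated convergence and (\ref{Jost}) then give
\be
\frac{d\mu}{dm}\sim\frac{4L^{3n}}{\pi C_{3n/2}^2\,I}\,m^{3n-2}\qquad(m\to0).\label{mu}
\ee

For scalar modes, write $\psi_*\sim A\zeta^{-l}$, so that $e_0=\psi_*/A$. From (\ref{Ystar}), $|\partial_\zeta\psi_*(0)|^2=c_0\epsilon_0I^2$. Converting from $\psi$ to $Y$ multiplies the spectral density by $c_0\epsilon_0$. Hence
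\be
\frac{d\nu}{dm}\sim\frac{2A^2}{\pi C_l^2\,I}\,m^{2l}.
\ee
To find $A$ and $l$, we use $Y_*=2\int_\ell^{\rm end}\epsilon J\,d\ell$ and $J\sim zu^3/(3n-1)$. For $n>1$ we have $\epsilon\sim n(n-1)/(zu)^2$, and so $Y_*\sim(n-1)u^2/(3n-1)$. With $z\sim c_\infty\zeta$ this gives
\be
l=\frac{3n}2-1,\qquad A^2=\frac{(n-1)L^{3n}c_\infty^{1-3n}}{n(3n-1)^2}.
\ee
Since $C_{3n/2}=(3n-1)C_{3n/2-1}$, we conclude that
\be
\frac{d\nu}{d\mu}\to\frac{n-1}{2n}\,c_\infty^{1-3n}\qquad(m\to0).\label{ratio}
\ee
For $n=1$, $H$ has a finite limit, so $\epsilon$ falls as $z^{-2\gamma}$ with $\gamma>0$. Then $l=\gamma+\frac12$ and $d\nu/d\mu\to0$, so (\ref{ratio}) still holds. Inserting (\ref{mu}) and (\ref{ratio}) into (\ref{Delta}) completes the proof of the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{On a symmetric brane satisfying (\ref{crit}), the linearized potential between two masses at $y=0$ is given exactly by Eqs.~(\ref{U}) and (\ref{Delta}). If $f_{\R\R}|_0\ne0$, its short-distance limit is (\ref{short}). If the brane has the power tails (\ref{tail}), then as $r\to\infty$}
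\be
\Delta(r)\sim\Big[\frac43+\frac{n-1}{6n}\,c_\infty^{1-3n}\Big]
\frac{4\,\Gamma(3n-1)}{\Gamma\big(\frac{3n+1}2\big)^2}\,\frac{(L/2)^{3n}}{I\,r^{3n-1}}.\label{long}
\ee

\medskip
For $n=1$ and $I=L$, this is the Randall--Sundrum correction $2L^2/(3r^2)$~\cite{GT}. For $n>1$, the scalar modes contribute at the same order as the KK gravitons. Scalar corrections for a thin brane in a dilatonic bulk were studied in Ref.~\cite{BGV}.

Finally we apply (\ref{long}) to the stable solutions (\ref{family}). Each background function is an exponential of $y$ times a convergent series in $e^{-2ky}$, so the power-tail assumption holds. In the present normalization $u=a^n$, and the two uses of $n$ agree. We have
\be
L=\frac{3(n-1)}{2k},\qquad c_\infty^2=\frac{20}{9n+11},\qquad
I=\frac{\sqrt\pi\,\Gamma\big(1+\frac1{kL}\big)}{k\,\Gamma\big(\frac32+\frac1{kL}\big)}.
\ee
The correction to $U$ thus falls as $r^{-3n}$. The exponent given in Ref.~\cite{GGYL} agrees with this only at $n=5/3$. At that value we find $\Delta\sim\frac{6507}{32000}(kr)^{-4}$. The ratio of the scalar contribution to the tensor contribution tends to
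\be
\frac{n-1}{8n}\Big(\frac{9n+11}{20}\Big)^{(3n-1)/2}.
\ee
It exceeds one for $n\ge3$ and grows without bound with $n$.

\section{Discussions and conclusions}\label{secEnd}

The condition $f_\R>0$ protects the tensor modes of a Palatini $f(\R)$-brane, but it does not make the brane stable. The full criterion is (\ref{crit}), and it can be read off from the background without solving an eigenvalue problem. When the scalar sector is hyperbolic, there is exactly one tachyon for each extremum of $\phi$.

The proof applies unchanged to Einstein gravity with any smooth Lagrangian $-K(X,\phi)$ for which $K_X>0$ and $c^2=1+2XK_{XX}/K_X>0$. One replaces $1/F$ by $K_X$ and $F^{-5/3}V_\phi$ by $K_\phi$. The stability conditions of Ref.~\cite{ZL} must therefore be supplemented by $\phi'\ne0$.

The graviton spectrum cannot distinguish a Palatini brane from an Einstein one. By (\ref{recon}) and (\ref{small}), every Einstein brane with bounded $\epsilon>0$ has a stable partner in the $\R+\alpha\R^2$ model, for small $\alpha$, with the same tensor equation. The partner has the same quasilocalized gravitons, if there are any. The scalar modes do distinguish the two theories, through the coupling $(1-bm^2)^2$ in (\ref{Delta}) and the resulting $1/r^4$ law.

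Our results are linear, and they do not cover the borderline case of Theorem 1. Equation (\ref{short}) assumes sources of zero thickness, so for real matter it is relevant only at distances larger than the width of the matter profile in $y$. Nonlinear stability and curved branes remain to be studied.

\end{document}
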